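\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Life periods of critical branching processes in random environment
with immigration stopped at zero: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the life period $\zeta$ of a critical branching process in random
environment with immigration stopped at zero. The offspring and immigration
laws are general, and the associated random walk satisfies the Doney--Spitzer
condition with parameter $\rho\in(0,1)$. We prove that any two of the
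following properties imply the third: $\PP(\zeta>n)$ varies regularly with
index $\rho-1$; so does the survival probability without immigration; the
number of immigrants satisfies an explicit tail condition. We also find the
exact moment condition under which the two probabilities are asymptotically
proportional. For walks attracted to a stable law we compute the index that
replaces $\rho-1$ when the immigration is heavier.
\end{abstract}

\section{Introduction and statement of main results}

Let $\mathbf{Q}=\{F,G\}$ be a pair of independent random probability measures
on $\mathbb{N}_0=\{0,1,\ldots\}$. The random environment is a sequence
$\mathbf{Q}_n=\{F_n,G_n\}$, $n\ge1$, of independent copies of $\mathbf{Q}$.
Given the environment, let $\xi_{ni}$ and $\eta_n$, $n,i\ge1$, be independent
random variables with laws $F_n$ and $G_n$, respectively. They count children
and immigrants. The branching process with immigration stopped at zero starts
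from $W_0\ge1$ individuals and follows the rule
\[
T_n:=\xi_{n1}+\ldots+\xi_{nW_{n-1}},\qquad W_n:=(T_n+\eta_n)I\{T_n>0\}.
\]
Its life period is $\zeta:=\inf\{n\ge1:W_n=0\}$. We compare it with the
process without immigration,
\[
Z_0:=1,\qquad Z_n:=\xi_{n1}+\ldots+\xi_{nZ_{n-1}}.
\]
All probabilities are annealed. Thus the $\eta_n$ are i.i.d. copies of a
variable $\eta$ and are independent of the offspring. We put
$\ell:=\log^+\eta$ and $\ell_n:=\log^+\eta_n$.

Let $\mathfrak{m}(F)$ be the mean of $F$, and assume that
$X:=\log\mathfrak{m}(F)$ is a.s. finite. The associated random walk has
$S_0=0$ and increments $X_n:=\log\mathfrak{m}(F_n)$. We set
$L_n:=\min(S_0,\ldots,S_n)$ and use two hypotheses.

\medskip
\textbf{Hypothesis H1.} $\PP(S_n>0)\to\rho\in(0,1)$ as $n\to\infty$.

\medskip
\textbf{Hypothesis H2.} $W_0$ is independent of all
$\mathbf{Q}_n,\xi_{ni},\eta_n$, and $\PP(W_0>x)\le C\PP(\eta>x)$ for some $C$
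and all large $x$. In particular, any bounded $W_0$ is allowed.

\medskip
Write $\RV(a)$ for the class of functions and sequences regularly varying at
infinity with index $a$. Dyakonova, Li, Vatutin and Zhang \cite{DLVZ} proved
that $\PP(\zeta>n)\in\RV(\rho-1)$ under H1 and the following further
assumptions. The law $F$ is geometric and $X$ is nonlattice. The generating
function of $G$ satisfies $G(s)\le s^{a}$ a.s., for some $a>0$, on an interval
$[s_0,1]$ with $s_0<1$ tied to a lower bound for $F(\{0\})$. Two moment
conditions hold, one of which is
$\EE(\log^+\mathfrak{m}(G))^{1/\rho+\varepsilon}<\infty$.

Our aim is to replace these assumptions by necessary and sufficient ones. Set
\[
V(x):=\frac{1}{\EE\min(1,X^2/x^2)},\quad x>0,\qquad V(0):=V(0+),
\]
and consider the three properties
\begin{itemize}
\item[(Z)] $\PP(Z_n>0)\in\RV(\rho-1)$;
\item[(I)] $V(x)\PP(\log^+\eta>x)\to0$ as $x\to\infty$;
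\item[(W)] $\PP(\zeta>n)\in\RV(\rho-1)$.
\end{itemize}

\begin{theorem}\label{T1}
Under Hypotheses H1 and H2, any two of the properties {\rm(Z), (I), (W)} imply
the third.
\end{theorem}

\begin{theorem}\label{T2}
Let H1, H2 and {\rm(Z)} hold. Then the limit
\[
\theta:=\lim_{n\to\infty}\frac{\PP(\zeta>n)}{\PP(Z_n>0)}\in[1,\infty]
\]
exists, and it is finite if and only if
\begin{equation}\label{Mom}
\EE V(\log^+\eta)<\infty.
\end{equation}
If {\rm(I)} holds but (\ref{Mom}) fails, then
\[
\log\frac{\PP(\zeta>n)}{\PP(Z_n>0)}\asymp\EE\min\{V(\log^+\eta),n\},
\qquad n\to\infty.
\]
\end{theorem}

Explicit conditions for (Z) were given by Afanasyev, Geiger, Kersting and
Vatutin \cite[Theorem 1.1]{AGKV}. Put
$\vartheta(a):=\mathfrak{m}(F)^{-2}\sum_{y\ge a}y^2F(\{y\})$, and let $U$ be
the renewal function of the strict descending ladder heights. They proved that
$\PP(Z_n>0)\sim C\PP(L_n\ge0)$ with $C\in(0,\infty)$, and hence (Z), if H1
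holds and, for some $a$ and $\varepsilon>0$,
\[
\EE(\log^+\vartheta(a))^{1/\rho+\varepsilon}<\infty,\qquad
\EE[U(X)(\log^+\vartheta(a))^{1+\varepsilon}]<\infty.
\]
These conditions are automatic for geometric, Poisson and uniformly bounded
offspring. If the walk is attracted without centering to an $\alpha$-stable
law, they can be replaced by
$\EE(\log^+\vartheta(a))^{\alpha+\varepsilon}<\infty$. In all these cases,
then, \emph{{\rm(W)} is equivalent to {\rm(I)}, and
$\PP(\zeta>n)/\PP(L_n\ge0)$ has a finite positive limit if and only if
(\ref{Mom}) holds}. Theorem \ref{T1} also shows that (Z) is the weakest
possible assumption on the offspring. We check after Lemma \ref{Lwalk} that
the assumptions of \cite{DLVZ} imply H2 and (\ref{Mom}).

To describe what happens when (I) fails we strengthen H1.

\medskip
\textbf{Hypothesis H3.} For some $a_n>0$, $S_n/a_n$ converges in law to the
strictly stable law with characteristic function
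$\exp\{-|z|^\alpha e^{i\pi\alpha(1/2-\rho)\,\mathrm{sgn}\,z}\}$. Here
$\alpha\in(0,2]$, $\rho\in(0,1)$, and $\rho=1/2$ if $\alpha=1$.

\medskip
Under H3 we have $\alpha(1-\rho)\le1$, with equality exactly when the limiting
stable process has no negative jumps. Put
\[
\chi(\gamma):=\frac1\pi\,\Gamma(\gamma)\Gamma(1+\alpha-\gamma)
\sin\big(\pi(\alpha(1-\rho)-\gamma)\big),\qquad0<\gamma<\alpha.
\]
We shall see that $\chi$ decreases strictly on $(0,\alpha(1-\rho)]$ from
$\chi(0+)$ to $0$. Here $\chi(0+)=\infty$ if $\alpha(1-\rho)<1$, and
$\chi(0+)=\Gamma(1+\alpha)$ otherwise.

\begin{theorem}\label{T3}
Let H2, H3 and {\rm(Z)} hold, and let $n\PP(\log^+\eta>a_n)\to d\in[0,\infty]$.
If $d<\chi(0+)$, then
\[
\PP(\zeta>n)\in\RV(-\gamma/\alpha),
\]
where $\gamma$ is the unique root of $\chi(\gamma)=d$ in $(0,\alpha(1-\rho)]$.
If $d\ge\chi(0+)$, then $\PP(\zeta>n)$ is slowly varying.
\end{theorem}

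In the examples we assume H2 and the offspring conditions of \cite{AGKV}.

\begin{example}
If $\EE X=0$ and $0<\EE X^2<\infty$, then $V(x)\sim x^2/\EE X^2$. Hence
$\sqrt n\,\PP(\zeta>n)$ has a finite positive limit if and only if
$\EE(\log^+\eta)^2<\infty$.
\end{example}

\begin{example}
Let H1 hold and let $\PP(|X|>x)\in\RV(-\alpha)$ with $0\le\alpha<2$. Then
$V(x)\asymp1/\PP(|X|>x)$, so {\rm(W)} holds if and only if
$\PP(\log^+\eta>x)=o(\PP(|X|>x))$.
\end{example}

\begin{example}
Let $X$ be standard Cauchy. Then $\theta<\infty$ if and only if
$\EE\log^+\eta<\infty$. If $\PP(\log^+\eta>x)\sim1/(x\log x)$, then
$\sqrt n\,\PP(\zeta>n)$ eventually lies between two positive powers of
$\log n$. If $\PP(\log^+\eta>x)\sim d/x$, then $\PP(\zeta>n)\in\RV(-\gamma)$,
where $(1-\gamma)\cot(\pi\gamma)=d$ and $0<\gamma<1/2$.
\end{example}

Life periods in a constant environment were studied by Zubkov \cite{Zub}; see
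\cite{LZZ} for recent work. The subcritical counterpart of \cite{DLVZ} is
\cite{LVZ}. For critical processes with immigration in random environment,
recurrence is treated in \cite{Bau,IJ}, the population size in \cite{Af21},
and the survival of a single family in \cite{SV}. Step 4 in the proof of
Theorem \ref{T3} is related to Afanasyev's theorems \cite{Af25} on large
initial populations, which assume $\EE X^2<\infty$. As far as we know,
\cite{DLVZ} is the strongest published result on the critical life period.

The proof in \cite{DLVZ} uses explicit products of fractional linear
generating functions. We instead restart both processes after each extinction
and compare the two nested renewal sets that arise. The function $V$ comes
from Pruitt's estimates for random walks \cite{Pru}. The use of Cram\'er's
condition for the lifetime of a self-similar Markov process follows Rivero
\cite{Riv}.

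\section{Auxiliary statements}

Hypothesis H1 is in force from now on. The letters $c,C$ denote positive
constants that may change from line to line. We use two classical results.

\emph{Karamata's theorem} \cite[Section 1.7]{BGT}. Let $\beta\in[0,1)$. A
positive nonincreasing sequence $p_n$ is in $\RV(-\beta)$ if and only if
$\sum_ke^{-k/n}p_k\in\RV(1-\beta)$, and the sum is then equivalent to
$\Gamma(1-\beta)np_n$. A nondecreasing function $N$ vanishing on
$(-\infty,0)$ is slowly varying if and only if $\int e^{-x/n}dN(x)$ is, and
the integral is then equivalent to $N(n)$. In such transforms $n$ is a real
variable.

\emph{The Dynkin--Lamperti theorem} \cite[Section 8.6]{BGT}. Let
$\beta\in(0,1)$. The step of a renewal set $\cR$ has its tail in $\RV(-\beta)$
if and only if, for all $u\in(0,1)$,
\begin{equation}\label{DL}
\lim_{n\to\infty}\PP(\cR\cap(un,n]=\emptyset)=A_\beta(u):=
\frac{\sin\pi\beta}{\pi}\int_0^us^{\beta-1}(1-s)^{-\beta}ds.
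\end{equation}
The set $\cL$ of strict descending ladder epochs of $S$ satisfies (\ref{DL})
with $\beta=1-\rho$, because $\PP(L_n\ge0)\in\RV(\rho-1)$
\cite[Theorem 8.9.12]{BGT}.

The function $V\ge1$ is continuous, nondecreasing, unbounded and eventually
strictly increasing, and $V(\lambda x)\le\lambda^2V(x)$ for $\lambda\ge1$.
Hence
\begin{equation}\label{Vsub}
V(x_1+\ldots+x_k)\le k^2\max_iV(x_i),\qquad V(x)\le C(1+x^2).
\end{equation}
Property (I) is equivalent to $w\PP(V(\ell)>w)\to0$ and so follows from
(\ref{Mom}). It implies that $V(\max_{k\le n}\ell_k)/n\to0$ in probability. We
write $v(y):=V(\log y)$ for $y\ge1$.

\begin{lemma}\label{Lwalk}
For all $n\ge1$ and $x\ge0$,
\begin{equation}\label{Max}
\PP\Big(\max_{k\le n}|S_k|>x\Big)\le Cn/V(x).
\end{equation}
There is an $A$ such that $\PP(S_n<-x)\ge(1-\rho)/2$ whenever $x\ge1$ and
$n\ge AV(x)$.
\end{lemma}

\textbf{Proof.} Let $\mu(x):=\EE[X;|X|\le x]$. Truncation and Kolmogorov's
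inequality give
\begin{equation}\label{Kol}
\PP\Big(\max_{k\le n}|S_k-k\mu(x)|>x/2\Big)\le4n/V(x).
\end{equation}
Suppose that $|\mu(x)|V(x)/x\to\infty$ along a sequence $x\to\infty$, and take
$n=\lceil x/|\mu(x)|\rceil$. Then $n\to\infty$ and $n/V(x)\to0$. By
(\ref{Kol}), $S_n$ has the sign of $\mu(x)$ with probability tending to one,
which contradicts H1. Thus $|\mu(x)|\le Cx/V(x)$ for large $x$. If
$n|\mu(x)|\le x/2$, then (\ref{Max}) follows from (\ref{Kol}). Otherwise, and
also for bounded $x$, the ratio $n/V(x)$ is bounded below and (\ref{Max}) is
trivial.

Let $X'$ be an independent copy of $X$, and put
$h(x):=\EE\min(1,(X-X')^2/x^2)$. Esseen's inequality \cite{Ess} gives
$\PP(-x\le S_n\le0)\le C(nh(x))^{-1/2}$. If $\PP(|X|\le b)\ge1/2$, then
$8h(x)\ge1/V(x)-4b^2/x^2$. Also $h(x)\ge h(1)/x^2>0$ for $x\ge1$. Therefore
$h(x)\ge c/V(x)$ for $x\ge1$, and the second claim follows from H1.
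\hfill$\square$

\medskip
We can now check that the setting of \cite{DLVZ} is covered. The strict
ascending ladder epochs have tail in $\RV(-\rho)$. By the law of large numbers
for the ladder heights, $\PP(\max_{k\le n}S_k>n^{\rho-\delta})\to1$ for every
$\delta\in(0,\rho)$. So (\ref{Max}) gives $V(x)=O(x^{1/\rho+\varepsilon})$ for
every $\varepsilon>0$. Since $\PP(\ell>\log^+\mathfrak{m}(G)+x)\le e^{-x}$,
the moment condition of \cite{DLVZ} implies (\ref{Mom}). The initial law there
is a copy of $G$ conditioned to be positive. It satisfies H2 because
$G(\{0\})\le s_0^a<1$.

We need some more notation. Under $\PP_j$ all processes start from $j$
individuals. Let $\cF_n$ be generated by $W_0$ and all variables of the first
$n$ generations. The \emph{restarted process} $\bar W$ follows the same rule
as $W$, with the same $\xi_{ni}$ and $\eta_n$, except that $\bar W_n:=1$
whenever generation $n-1$ has no children. Let $\cR_W$ be the set of these
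times $n$. Taking $\eta_n\equiv0$ defines $\bar Z$ and $\cR_Z$. All these
processes are pathwise nondecreasing in the initial state and in the $\eta_n$.
In particular,
\[
\bar Z_n\le\bar W_n,\qquad\cR_W\subset\cR_Z.
\]
Every statement about $W$ applies to $Z$, for which (I) is trivial. Put
\[
\Phi_j(n):=\sum_{k\ge0}e^{-k/n}\PP_j(\zeta>k),\qquad
\varphi_j(n):=\sum_{k\ge0}e^{-k/n}\PP_j(Z_k>0),
\]
with $\Phi_0=\varphi_0=0$, and let $\Phi:=\EE\Phi_{W_0}$ and
$\varphi:=\varphi_1$.

\begin{lemma}\label{Lwald}
Let $(\eta_n',\eta_n)$ be i.i.d. pairs, independent of the offspring and of
$W_0$, with $\eta_n'\le\eta_n$. Let $W'$, $\zeta'$, $\Phi'$ correspond to the
immigration $\eta'_n$ and to $W_0'=1$. Let $\sigma_1<\sigma_2<\ldots$ be the
points of $\cR_{W'}$, let $\sigma_0:=0$, and put
\[
N(x):=\EE\,\#\{i\ge0:\sigma_i\le x,\ \sigma_i<\zeta\}.
\]
Then
\[
\Phi(n)=\Phi'(n)\int e^{-x/n}dN(x),\qquad\PP(\zeta>n)\ge N(n)\PP(\zeta'>n).
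\]
In particular, $\Phi/\Phi'$, $\Phi/\varphi$ and $\Phi_j/\Phi_1$ are
nondecreasing.
\end{lemma}

\textbf{Proof.} If $\zeta$ is finite, it belongs to $\cR_{W'}$. So
$\{\zeta>k\}$ is the disjoint union over $i$ of the events
$\{\sigma_i<\zeta,\ \sigma_i\le k<\sigma_{i+1}\}$. Given $\cF_{\sigma_i}$, the
step $\sigma_{i+1}-\sigma_i$ is distributed as $\zeta'$. Hence
$\PP(\zeta>k)=\int_{[0,k]}\PP(\zeta'>k-x)\,dN(x)$, which gives both claims.
\hfill$\square$

\medskip
Lemma \ref{Lwald} reduces the theorems to the case $W_0=1$. Indeed,
$\PP_1(W_1>x)\ge c\PP(\eta>x)$, so H2 gives
$\Phi\le\Phi_J+C\EE_1\Phi_{W_1}$ for some $J$. For every $k$ we have
$\EE_1\Phi_{W_k}\le\Phi_1$. Also $\PP_1(W_k\ge J)>0$ for some $k$, because
$\PP(X>0)>0$. Thus $\Phi/\Phi_1$ is bounded and has a limit in $[1,\infty)$.
By Karamata's theorem, if one of $\PP(\zeta>n)$ and $\PP_1(\zeta>n)$ is
regularly varying with index in $(-1,0]$, then they are asymptotically
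proportional. The case $\theta=\infty$ carries over by monotonicity.

From now on $\PP=\PP_1$, $R_x:=\PP(\zeta>x)$ and
$r_x:=\PP(Z_{\lfloor x\rfloor}>0)$. Define
\[
M_0:=\log W_0,\qquad
M_k:=\max(M_{k-1}+X_k,\ell_k)
=S_k+\max\Big(M_0,\max_{1\le i\le k}(\ell_i-S_i)\Big).
\]

\begin{lemma}\label{Lmean}
Let $n\ge1$, and let $\nu\le n$ be a random time measurable with respect to
$\mathcal{G}:=\sigma(F_k,\eta_k;\,k\ge1)$. Then, under $\PP_j$,
\begin{equation}\label{First}
\log\bar W_\nu\le M_\nu+\log(n+1)+\Xi,
\end{equation}
where $\Xi\ge0$ and $\PP_j(\Xi>x)\le e^{-x}$. If $V(x)\PP(\ell>x)$ is bounded,
then
\begin{equation}\label{Tail}
\PP_j(v(\bar W_\nu)>w)\le C(v(j)+n)/w,\qquad w>0.
\end{equation}
\end{lemma}

\textbf{Proof.} We have
$\EE_j[\bar W_k|\mathcal{G}]\le e^{X_k}\EE_j[\bar W_{k-1}|\mathcal{G}]+e^{\ell_k}$.
By induction, $\EE_j[\bar W_k|\mathcal{G}]\le(k+1)e^{M_k}$, and (\ref{First})
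is Markov's inequality. Further,
$M_\nu\le\log j+2\max_{k\le n}|S_k|+\max_{k\le n}\ell_k$. Now (\ref{Tail})
follows from (\ref{Vsub}) and (\ref{Max}). \hfill$\square$

\begin{lemma}\label{Ldrift}
Let $V(x)\PP(\ell>x)$ be bounded. Suppose that there are $\kappa,q\in(0,1)$
and $A\ge1$ such that, for every large $j$, some stopping time
$1\le\nu\le Av(j)$ satisfies
\begin{equation}\label{Drift}
\EE_jv(\bar W_\nu)^\kappa\le q\,v(j)^\kappa.
\end{equation}
Then
\begin{equation}\label{Die}
\PP_j(\zeta>x)\le C(v(j)/x)^\kappa,\qquad j\ge1,\ x>0.
\end{equation}
These assumptions are satisfied if {\rm(I)} holds.
\end{lemma}

\textbf{Proof.} Let (\ref{Drift}) hold for $j>J$. For $j\le J$ take $\nu=1$.
For these $j$ we have $\EE_jv(\bar W_1)^\kappa\le C$ by (\ref{Tail}), and $W$
dies in one step with probability at least $p:=\EE F(\{0\})^J$. Here $p>0$
because $\PP(X<0)>0$. Iterating the stopping rules gives times
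$0=\nu_0<\nu_1<\ldots$, and the numbers
$b_i:=\EE_j[v(W_{\nu_i})^\kappa;\nu_i<\zeta]$ satisfy
\[
b_{i+1}\le qb_i+C\PP_j(1\le W_{\nu_i}\le J),\qquad
\sum_i\PP_j(1\le W_{\nu_i}\le J)\le1/p.
\]
So $\sum_ib_i\le Cv(j)^\kappa$. Since
$\zeta\le A\sum_iv(W_{\nu_i})I\{\nu_i<\zeta\}$ and $\kappa<1$, we get
$\EE_j\zeta^\kappa\le Cv(j)^\kappa$. This proves (\ref{Die}).

Now assume (I). Take $n=\lceil Av(j)\rceil$ with $A$ from Lemma \ref{Lwalk}.
Let $\nu$ be the minimum of $n$ and the first $k$ with $S_k<-\log j$. By
(\ref{Tail}), the ratio $Y_j:=v(\bar W_\nu)/v(j)$ satisfies
$\PP_j(Y_j>w)\le C/w$ uniformly in $j$. The event $B:=\{L_n<-\log j\}$ has
probability at least $(1-\rho)/2$. On $B$ we have $S_\nu=L_\nu$ and
$M_\nu\le\max_{k\le n}\ell_k$. Thus $Y_jI(B)\to0$ in probability by (I),
(\ref{Vsub}) and (\ref{First}). For $\kappa<1/2$, uniform integrability and
H\"older's inequality give
\[
\limsup_{j\to\infty}\EE_jY_j^\kappa\le
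\Big(\sup_j\EE_jY_j^{1/2}\Big)^{2\kappa}\Big(\frac{1+\rho}{2}\Big)^{1-2\kappa}.
\]
The right-hand side is less than one for small $\kappa$. \hfill$\square$

\begin{lemma}\label{Lladder}
If {\rm(I)} holds, then for every $u\in(0,1)$
\[
\PP\big(\cL\cap(un,n]\ne\emptyset,\ \cR_W\cap(un,n]=\emptyset\big)\to0.
\]
\end{lemma}

\textbf{Proof.} Let $\nu$ be the first point of $\cL$ after $un$, and let
$0<\delta<1-u$. On $\{\nu\le(1-\delta)n\}$ we have
$M_\nu\le\max_{k\le n}\ell_k$, so $v(\bar W_\nu)/n\to0$ in probability on this
event. By (\ref{Die}), the probability that it occurs and $\cR_W$ misses
$(\nu,n]$ tends to zero. Finally,
\[
\PP((1-\delta)n<\nu\le n)\to A_{1-\rho}(u/(1-\delta))-A_{1-\rho}(u),
\]
and this limit vanishes as $\delta\to0$. \hfill$\square$

\medskip
The next lemma concerns the share of the population that descends from the
initial individuals. Put
\[
\Pi_n:=I\{\zeta>n\}\prod_{k=1}^n\Big(1-\frac{\eta_k}{W_k}\Big).
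\]

\begin{lemma}\label{Lshare}
We have $\EE_j\Pi_n\le\PP_j(Z_n>0)$. If {\rm(I)} holds and $\delta>0$, then,
uniformly in $j\ge1$ as $n\to\infty$,
\begin{gather}
\PP_j(\zeta>(1+\delta)n)\le\EE_j\Pi_n+o(1),\label{Share}\\
0\le\Phi_j(n)-\varphi_j(n)=o(n).\label{Close}
\end{gather}
\end{lemma}

\textbf{Proof.} Let $\mathcal{H}_n:=\sigma(T_k,\eta_k;\,k\le n)$. The
$\xi_{ni}$, $i\ge1$, are exchangeable, so on $\{\zeta>n-1\}$
\[
\EE_j[Z_n|\cF_{n-1},T_n,\eta_n]=T_nZ_{n-1}/W_{n-1}.
\]
The law of $(T_n,\eta_n)$ given $\cF_{n-1}$ depends only on $W_{n-1}$. Hence
$\EE_j[Z_{n-1}|\mathcal{H}_n]=\EE_j[Z_{n-1}|\mathcal{H}_{n-1}]$, and induction
gives $\EE_j[Z_n|\mathcal{H}_n]=W_n\Pi_n$. Therefore
$\EE_j\Pi_n=\EE_j[Z_n/W_n;\zeta>n]\le\PP_j(Z_n>0)$.

Under (I) we can choose $x_n\ge\log n$ with $V(x_n)=o(n)$ and
$n\PP(\ell>x_n)\to0$. By (\ref{Die}) and the strong Markov property,
\[
\PP_j\Big(\zeta>(1+\delta)n,\ \min_{k\le n}W_k\le e^{3x_n}\Big)
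\le C\Big(\frac{V(3x_n)}{\delta n}\Big)^\kappa\to0.
\]
If $W_k>e^{3x_n}$ and $\ell_k\le x_n$ for all $k\le n$, then
$\Pi_n\ge1-ne^{-2x_n}\ge1-1/n$. This proves (\ref{Share}). Consequently,
\[
\PP_j(\zeta>k)-\PP_j(Z_k>0)\le\PP_j(k<\zeta\le(1+\delta)k)+o(1)
\]
as $k\to\infty$, uniformly in $j$. Since
$\sum_ke^{-k/n}I\{k<\zeta\le(1+\delta)k\}\le\delta n+1$ and $\delta$ is
arbitrary, (\ref{Close}) follows. \hfill$\square$

\medskip
In the rest of the paper $N$ and $\sigma_i$ are those of Lemma \ref{Lwald}
with $\eta'\equiv0$. Thus $N$ counts the restarts of $\bar Z$ during one life
period of $W$. Both necessary conditions on the immigration come from the
following inequality.

\begin{lemma}\label{Lgrow}
If {\rm(Z)} holds, there are $c>0$ and $K\ge1$ such that for all large
integers $m$
\[
N(6m)\ge\big(1+c\min\{1,m\PP(V(\ell)>Km)\}\big)N(m).
\]
\end{lemma}

\textbf{Proof.} Let $p:=(2^{\rho-1}-4^{\rho-1})/4$. If $v(j)>Km$ and
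$\lambda$ is a positive integer, then by monotonicity
\[
\PP_j(Z_{4m}>0)\ge\PP\big(\cR_Z\cap(\lambda m,(\lambda+4)m]=\emptyset\big)
-\PP\big(v(\bar Z_{\lambda m})>Km\big).
\]
By (\ref{DL}) and (\ref{Tail}) we can choose $\lambda$ and then $K$ so that
the right-hand side is at least $1-p$ for large $m$. Next,
\[
\PP(\sigma_i>m)\le i\,\EE\min(\sigma_1,m)/m\le Cir_m.
\]
So there is an $\varepsilon>0$ such that $\PP(\sigma_{i_m}>m)\le p$ for
$i_m:=\lfloor\varepsilon/r_m\rfloor$.

Put $\delta_m:=\min\{1,m\PP(V(\ell)>Km)\}$. Let $D$ be the event that
$\sigma_1>m$ and $V(\ell_k)>Km$ for some $k\in(m,2m]$, and let $k$ be the
first such index. Since $\bar Z$ is independent of the immigration,
$\PP(D)\ge r_m\delta_m/2$. Given $D$, for large $m$:
\begin{itemize}
\item $2m<\sigma_1\le4m$ with probability $(r_{2m}-r_{4m})/r_m\ge3p$;
\item the process without immigration started at time $k$ from $\eta_k$
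individuals survives $4m$ steps with probability at least $1-p$;
\item $\sigma_{i_m+1}-\sigma_1\le m$ with probability at least $1-p$.
\end{itemize}
If all three events occur, then $Z_k>0$, so $W_k\ge\eta_k$ and $\zeta>5m$.
Hence
\[
B:=\{\sigma_1>2m,\ \sigma_{i_m+1}\le5m<\zeta\}
\]
has probability at least $pr_m\delta_m/2$.

Let $B_i$ be the event $B$ for the processes started afresh from one
individual at time $\sigma_i$. It is independent of $\cF_{\sigma_i}$. The
events $\{\sigma_i\le m,\ \sigma_i<\zeta\}\cap B_i$, $i\ge0$, are disjoint,
and their probabilities add up to $N(m)\PP(B)$. On each of them, by
monotonicity, at least $\varepsilon/r_m$ points of $\cR_Z\cap(m,6m]$ precede
$\zeta$. Thus $N(6m)-N(m)\ge\varepsilon p\delta_mN(m)/2$. \hfill$\square$

\begin{lemma}\label{Lgreen}
Let {\rm(I)} and {\rm(W)} hold. For $y,n\ge1$ and $w:=\min(v(y),n)$,
\[
\sum_{k=0}^n\PP(1\le W_k\le y)\le CwR_w,\qquad
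\PP_{\lfloor y\rfloor}(\zeta>n)\le CR_n/R_w.
\]
\end{lemma}

\textbf{Proof.} Since $\sum_{k\le n}R_k\le CnR_n$, both bounds are clear when
$w=n$. Let $w=v(y)$, and put
$\varepsilon:=\frac12\inf_{m\ge1}R_{2m}/R_m\in(0,1/2]$. By (\ref{Die}) there
is a constant $K\ge1$ such that $\PP_j(\zeta>m)\le\varepsilon$ for $j\le y$
and $m:=\lceil Kv(y)\rceil$. Then $\PP(1\le W_k\le y)\le2(R_k-R_{k+m})$. The
sum of these terms is at most $2\sum_{k<m}R_k\le CwR_w$.

Further, $R_{2m}\le\PP(W_m>y)+\varepsilon R_m$, so
$\PP(W_m>y)\ge R_{2m}/2\ge cR_w$. It remains to note that
$R_n\ge R_{n+m}\ge\PP(W_m>y)\PP_{\lfloor y\rfloor}(\zeta>n)$.
\hfill$\square$

\section{Proofs of the main results}

\textbf{Proof of Theorem \ref{T1}.}

\emph{{\rm(Z)} and {\rm(I)} imply {\rm(W)}.} By Lemma \ref{Lladder} and the
inclusion $\cR_W\subset\cR_Z$,
\[
\PP(\cR_Z\cap(un,n]=\emptyset)\le\PP(\cR_W\cap(un,n]=\emptyset)
\le\PP(\cL\cap(un,n]=\emptyset)+o(1).
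\]
Both outer terms tend to $A_{1-\rho}(u)$. The Dynkin--Lamperti theorem gives
(W).

\emph{{\rm(Z)} and {\rm(W)} imply {\rm(I)}.} The ratio $\Phi/\varphi$ is
slowly varying. By Lemma \ref{Lwald} and Karamata's theorem, so is $N$, and
\begin{equation}\label{Nratio}
N(n)\sim\Phi(n)/\varphi(n)\sim R_n/r_n.
\end{equation}
Lemma \ref{Lgrow} now forces $m\PP(V(\ell)>Km)\to0$, which is (I).

\emph{{\rm(I)} and {\rm(W)} imply {\rm(Z)}.} For $\lambda>1$, summing a
geometric progression and using the Markov property gives the resolvent
identity
\[
\varphi_j(\lambda n)-\varphi_j(n)=\big(e^{(1-1/\lambda)/n}-1\big)
\sum_{k\ge1}e^{-k/n}\,\EE_j\varphi_{Z_k}(\lambda n).
\]
It shows that $g_j(n,\lambda):=\varphi_j(\lambda n)/\varphi_j(n)$ is bounded
in $j,n\ge1$. By (\ref{Close}), replacing $\varphi_{Z_k}$ by $\Phi_{Z_k}$
changes the right-hand side by $o(\varphi_j(n))$, uniformly in $j$. For
$\mu>\lambda$, Lemma \ref{Lwald} gives
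$\Phi_i(\mu n)\ge\Phi_i(\lambda n)\Phi(\mu n)/\Phi(\lambda n)$ for all $i$,
and $\Phi\in\RV(\rho)$. The factor in front of the sum increases with
$\lambda$. Therefore
\begin{equation}\label{Boot}
g_j(n,\mu)-1\ge(\mu/\lambda)^\rho\big(g_j(n,\lambda)-1\big)-o(1)
\end{equation}
as $n\to\infty$, uniformly in $j$.

Take $\lambda=4^{1/\rho}$ and $\mu=\lambda^2$, and fix $n_0\ge1$ beyond which
the error term is at most one. The numbers $x_i:=g_j(\lambda^in_0,\lambda)$
satisfy $x_ix_{i+1}\ge4(x_i-1)$. So $x_i\ge2$ implies $x_{i+1}\ge2$. Since
$F(\{0\})<1$ a.s., we have $\PP_j(Z_k>0)\to1$ as $j\to\infty$ for each $k$.
Hence
\[
\lim_{j\to\infty}x_0=\frac{1-e^{-1/n_0}}{1-e^{-1/(\lambda n_0)}}
\ge\frac{\lambda n_0}{n_0+1}>2.
\]
Thus there is a $j$ for which all $x_i\ge2$. As
$\varphi\le\varphi_j\le j\varphi$ and $\varphi$ is nondecreasing, it follows
that $\inf_{n\ge n_0}g_1(n,\Lambda)\to\infty$ as $\Lambda\to\infty$.

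Now fix $a>1$ and apply (\ref{Boot}) with $j=1$, $\lambda=\Lambda$ and
$\mu=a\Lambda$. Dividing by $g_1(n,\Lambda)$, we get
\[
\frac{\varphi(a\Lambda n)}{\varphi(\Lambda n)}\ge
a^\rho\Big(1-\frac1{g_1(n,\Lambda)}\Big)-o(1).
\]
So $\liminf\varphi(an)/\varphi(n)\ge a^\rho$. On the other hand,
$\varphi(an)/\varphi(n)\le\Phi(an)/\Phi(n)\to a^\rho$ by Lemma \ref{Lwald}.
Hence $\varphi\in\RV(\rho)$, which is (Z). \hfill$\square$

\bigskip
\textbf{Proof of Theorem \ref{T2}.} The limit exists and equals $N(\infty)$.
If $N(\infty)<\infty$, this follows from the identity in Lemma \ref{Lwald} and
Karamata's theorem. If $N(\infty)=\infty$, it follows from the inequality in
that lemma.

\emph{Lower bound.} By Lemma \ref{Lgrow},
\[
\log N(6^k)\ge c\sum_{i<k}\min\{1,6^i\PP(V(\ell)>K6^i)\}-C.
\]
If $\theta<\infty$, the series converges, and (\ref{Mom}) follows. Under (I)
its terms tend to zero, and comparison with an integral gives
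\begin{equation}\label{Low}
\log N(n)\ge c\,\EE\min(V(\ell),n)-C.
\end{equation}

\emph{Upper bound.} Assume (I). Then (W) and (\ref{Nratio}) hold. We shall
prove that
\begin{equation}\label{Up}
\log N(n)\le C\,\EE\min(V(\ell),n)+C.
\end{equation}
Since (\ref{Mom}) implies (I), this and (\ref{Low}) give all remaining claims.

For $0\le k\le n$ put $\pi_k:=I\{\zeta>2n\}\prod_{k<i\le2n}(1-\eta_i/W_i)$.
Then $\pi_k-\pi_{k-1}=\pi_k\eta_k/W_k$ on $\{\zeta>k\}$. Lemma \ref{Lshare}
gives $\EE[\pi_k|\cF_k]\le\PP_{W_k}(Z_n>0)$. Applying (\ref{Share}) at time
$n$ with $\delta=1$, we get $R_{3n}\le\EE\pi_n+o(R_n)$. So, for large $n$,
\begin{equation}\label{Founder}
cR_n\le r_n+\sum_{k=1}^n
\EE\Big[\frac{\eta_k}{W_k}\PP_{W_k}(Z_n>0);\,T_k\ge1\Big].
\end{equation}
Let $\mathbf{e}$ be an independent standard exponential variable, and put
$Y_k:=\exp(\ell_k+\mathbf{e})$. On $\{T_k\ge1\}$ we have
$\eta_k/W_k\le\PP(W_k\le Y_k|\cF_k)$. The $k$th term in (\ref{Founder}) is
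therefore at most
\[
\EE\big[\PP_{\lfloor Y_k\rfloor}(Z_n>0);\,1\le T_k\le Y_k\big].
\]
Here $Y_k$ is independent of $T_k$ and distributed as $Y:=Y_1$. If
$\PP(\eta\le b)\ge1/2$, then $\PP(1\le T_k\le y)\le2\PP(1\le W_k\le y+b)$, and
$v(y+b)\le Cv(y)$. We use the first bound of Lemma \ref{Lgreen} for $W$ and
the second for $Z$. With $w=\min(v(y),n)$, they give
\[
\PP_{\lfloor y\rfloor}(Z_n>0)\sum_{k=1}^n\PP(1\le T_k\le y)
\le C\frac{r_n}{r_w}\,wR_w\le Cr_n\,wN(w).
\]
Dividing (\ref{Founder}) by $r_n$, we obtain
\[
N(n)\le C+C\,\EE\big[\min(v(Y),n)\,N(\min(v(Y),n))\big].
\]
Put $\varepsilon_i:=2^i\PP(v(Y)>2^{i-1})$. Then
$N(2^k)\le C+C\sum_{i=0}^k\varepsilon_iN(2^i)$. We have
$v(Y)\le4V(\ell)+4V(\mathbf{e})$ and $\EE V(\mathbf{e})<\infty$, so
$\varepsilon_i\to0$ by (I). For large $k$ the term $i=k$ can thus be absorbed
in the left-hand side. The discrete Gronwall inequality gives
\[
\log N(2^k)\le C+C\sum_{i\le k}\varepsilon_i
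\le C+C\,\EE\min(v(Y),2^k),
\]
and (\ref{Up}) follows. \hfill$\square$

\bigskip
\textbf{Proof of Theorem \ref{T3}.} Under H3 we have $a_n\in\RV(1/\alpha)$,
$V\in\RV(\alpha)$ and $V(a_n)\sim Cn$. So the case $d=0$ follows from Theorem
\ref{T1}. In Steps 1--4 let $0<d<\chi(0+)$. Then
$n\PP(\ell>xa_n)\to dx^{-\alpha}$ for $x>0$, and $V(x)\PP(\ell>x)$ is bounded.
We shall verify (\ref{DL}) for $\cR_W$ with $\beta=\gamma/\alpha$.

\medskip
\emph{Step 1. The limit process.} Let $\cS$ be the stable process given by H3.
Let $(t_i,x_i)$ be the points of an independent Poisson process on
$(0,\infty)^2$ with intensity $d\alpha x^{-\alpha-1}$ at $(t,x)$. For $x\ge0$
put
\[
\cM_t^x:=\cS_t+\max\Big(x,\ \sup_{s\le t}(-\cS_s),\
\sup_{t_i\le t}(x_i-\cS_{t_i})\Big).
\]
If $M_0/a_n\to x$, then $M_{\lfloor nt\rfloor}/a_n$ converges in law to
$\cM^x_t$ in the Skorokhod topology. Indeed, replacing by zero all
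$\ell_i\le\varepsilon a_n$ and all $x_i\le\varepsilon$ changes these processes
by at most $\varepsilon$. The remaining points are finite in number on bounded
time intervals. They converge jointly with the walk and a.s. avoid the jump
times of $\cS$, so the continuous mapping theorem applies. (See \cite{IP} for
limit theorems of this type.)

The process $\cM$ is strong Markov, self-similar and quasi-left-continuous. By
the last property, its first zero after a given time is the limit of its first
passage times below $\varepsilon\downarrow0$. Let $\tau$ be the first zero of
$\cM^1$. Before $\tau$ the process moves as $\cS$ and, in addition, jumps from
$y$ to a point above $ye^z$ at rate $dy^{-\alpha}e^{-\alpha z}$, $z>0$. By
Lamperti's representation \cite{Lam} it is a time change of $e^{\cY}$, where
$\cY$ is a L\'evy process, possibly killed and sent to $-\infty$, and
\[
\tau=\int_0^\infty e^{\alpha\cY_s}ds.
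\]
Without the additional jumps we have $\cS$ killed on leaving $(0,\infty)$. In
that case the Laplace exponent $\log\EE e^{p\cY_1}$ is known \cite{CC,KP} to
be
\[
-\frac{\Gamma(\alpha-p)\Gamma(1+p)}
{\Gamma(\alpha(1-\rho)-p)\Gamma(1-\alpha(1-\rho)+p)}
=-\frac{p\chi(p)}{\alpha-p},\qquad0<p<\alpha.
\]
(For $\alpha=2$ this is the elementary value $p(p-1)$.) The additional jumps
add to $\cY$ an independent compound Poisson process of rate $d$, with
exponential jumps of mean $1/\alpha$. Thus
\[
\psi(p):=\log\EE e^{p\cY_1}=\frac{p\,(d-\chi(p))}{\alpha-p},\qquad0<p<\alpha.
\]
For every $d>0$ this function is strictly convex with $\psi(0+)\le0$, so it
has at most one positive zero. Hence $\chi$ is injective on
$(0,\alpha(1-\rho))$. Being continuous and positive there, and zero at the
right endpoint, it is strictly decreasing. In particular $\gamma$ is well
defined and $\psi(\gamma)=0$. Optional stopping for the martingale
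$e^{\gamma\cY}$ gives
\begin{equation}\label{Super}
\EE[(\cM^1_t)^\gamma;\tau>t]\le1.
\end{equation}

We have $\tau=Q+B\tau'$, where $Q:=\int_0^1e^{\alpha\cY_s}ds>0$,
$B:=e^{\alpha\cY_1}$, and $\tau'$ is a copy of $\tau$ independent of $(Q,B)$.
Here $\EE B^\beta=1$, the law of $\log B$ given $B>0$ is nonarithmetic, and
$B$ and $Q$ have finite moments of all orders in $(0,1)$. Under these
conditions the Kesten--Goldie theorem \cite[Theorem 4.1]{Gol} states that
$\PP(\tau>t)\sim Ct^{-\beta}$ with $C\in(0,\infty)$.

Let $D_u$ be the first zero of $\cM^0$ after time $u>0$. We claim that
\begin{equation}\label{Du}
\PP(D_u>s)=A_\beta(u/s),\qquad s>u.
\end{equation}
Run a second process with the same $\cS$ and $(t_i,x_i)$, which starts from
$\varepsilon$ and is put back to $\varepsilon$ whenever it hits zero. It stays
between $\cM^0$ and $\cM^0+\varepsilon$. Its restart times are zeros of
$\cM^0$, and they form a renewal process with steps distributed as
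$\varepsilon^\alpha\tau$. The first restart after $u$ therefore follows $D_u$
by a time stochastically bounded by $\varepsilon^\alpha\tau$. Letting
$\varepsilon\to0$ and applying (\ref{DL}) to the restart times proves
(\ref{Du}).

\medskip
\emph{Step 2. The bound (\ref{Die}) holds.} Fix $p\in(0,\gamma)$, and put
$\kappa:=p/\alpha$. For $j\to\infty$ choose $n$ with $a_n\sim\log j$, so that
$n\asymp v(j)$. For an integer $A$, let $\nu$ be the minimum of $An$ and the
first $k$ with $M_k<a_n/2$. By (\ref{First}) and the regular variation of $V$,
the variable $(v(\bar W_\nu)/v(j))^\kappa$ is at most $(M_\nu/a_n)^p$ plus a
term that tends to zero in probability. It is uniformly integrable by
(\ref{Tail}). Step 1, H\"older's inequality and (\ref{Super}) give
\[
\limsup_{j\to\infty}\frac{\EE_jv(\bar W_\nu)^\kappa}{v(j)^\kappa}
\le2^{-p}+\EE[(\cM^1_A)^p;\tau>A]\le2^{-p}+\PP(\tau>A)^{1-p/\gamma}.
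\]
This is less than one for large $A$, so Lemma \ref{Ldrift} applies.

\medskip
\emph{Step 3. The upper bound in (\ref{DL}).} Fix $\varepsilon>0$ and
$0<\delta<1-u$. Let $\nu$ be the first $k\ge un$ with $M_k<\varepsilon a_n$.
By Step 1,
\[
\liminf_{n\to\infty}\PP(\nu\le(1-\delta)n)\ge\PP(D_u\le1-\delta).
\]
On $\{\nu\le(1-\delta)n\}$, apart from an event of probability $o(1)$,
(\ref{First}) gives
$v(\bar W_\nu)\le V(2\varepsilon a_n)\le C\varepsilon^\alpha n$. By
(\ref{Die}) and (\ref{Du}),
\[
\limsup_{n\to\infty}\PP(\cR_W\cap(un,n]=\emptyset)
\le A_\beta\big(u/(1-\delta)\big)+C(\varepsilon^\alpha/\delta)^\kappa.
\]
Letting $\varepsilon\to0$ and then $\delta\to0$ gives the bound $A_\beta(u)$.

\medskip
\emph{Step 4. The lower bound in (\ref{DL}).} Here we use (Z). It suffices to
show that, for every $\varepsilon>0$,
\begin{equation}\label{Follow}
\PP\Big(\max_{k\le n}(M_k-\log\bar W_k)>\varepsilon a_n\Big)\to0.
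\end{equation}
Indeed, $\bar W_k=1$ for $k\in\cR_W$, so (\ref{Follow}) and Step 1 give
\[
\liminf_{n\to\infty}\PP(\cR_W\cap(un,n]=\emptyset)
\ge\PP\Big(\inf_{[u,1]}\cM^0>0\Big)=\PP(D_u>1)=A_\beta(u).
\]

Put $H_k:=S_k-L_k$ and $\Delta_k:=H_k-\log\bar Z_k$. The limit laws of
$H_n/a_n$ and $-L_n/a_n$ charge every open subinterval of $(0,\infty)$. (Each
is the law of a beta variable to the power $1/\alpha$, multiplied by the
independent and unbounded endpoint of a stable meander; see
\cite[Chapter VIII]{Ber}.) We prove (\ref{Follow}) in four stages.

(a) $\PP(\Delta_n>\varepsilon a_n)\to0$. The sets $\cL$ and $\cR_Z$ have the
same limit in (\ref{DL}). So Lemma \ref{Lladder}, applied to $Z$, implies
\begin{equation}\label{Same}
\PP\big(\cL\cap(n,2n]=\emptyset,\ \cR_Z\cap(n,2n]\ne\emptyset\big)\to0.
\end{equation}
Let $L':=\min_{0\le k\le n}(S_{n+k}-S_n)$. On
$\{\Delta_n>\varepsilon a_n,\ H_n\le Ka_n\}$, the probability given $\cF_n$
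that $H_n-\varepsilon a_n/2<-L'<H_n$ is bounded below for large $n$. In that
case $\cL$ misses $(n,2n]$. Given the environment, the $\bar Z_n$ individuals
then have descendants at time $2n$ with probability at most
$\bar Z_ne^{L'}\le e^{-\varepsilon a_n/2}$. By (\ref{Same}),
$\PP(\Delta_n>\varepsilon a_n,\ H_n\le Ka_n)\to0$. Now let $K\to\infty$.

(b) $\PP(\max_{k\le n}\Delta_k>\varepsilon a_n)\to0$. Let $\nu$ be the first
$k$ with $\Delta_k>\varepsilon a_n$. Given $\cF_\nu$, on $\{\nu\le n\}$, the
walk stays above $S_\nu-\varepsilon a_n/2$ during $[\nu,n]$ with probability
at least $c>0$. In that case $L_n=L_\nu$. Moreover, the sequence $M$ for
$\eta\equiv0$, started at time $\nu$ from $\log\bar Z_\nu$, is at time $n$ at
most
\[
S_n-S_\nu+\max(\log\bar Z_\nu,\varepsilon a_n/2)\le H_n-\varepsilon a_n/2.
\]
By (\ref{First}), $\PP(\Delta_n>\varepsilon a_n/3)\ge c\PP(\nu\le n)-o(1)$. So
(b) follows from (a).

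(c) For every $K$, uniformly in $1\le j\le e^{Ka_n}$,
\begin{equation}\label{Big}
\PP_j\big(\log\bar Z_k<\log j+S_k-3\varepsilon a_n\text{ for some }k\le n\big)
\to0.
\end{equation}
If $\log j\le2\varepsilon a_n$, this follows from (b) by monotonicity.
Otherwise, under $\PP$, the event
\[
E:=\{\log j-2\varepsilon a_n<H_n<\log j-\varepsilon a_n,\ \bar Z_n\le j\}
\]
has probability bounded below for large $n$, uniformly in $j$, by
(\ref{First}) and the remark preceding (a). Start a second copy of $\bar Z$ at
time $n$ from $j$ individuals, with the same offspring variables. It is
independent of $E$ and dominates the first copy on $E$. Also
$H_{n+k}\ge H_n+S_{n+k}-S_n$. So if $E$ occurs and the second copy realizes
the event in (\ref{Big}), then $\max_{k\le2n}\Delta_k>\varepsilon a_n$. Thus
(b) implies (\ref{Big}).

(d) By the definition of $M$,
\[
M_k\le\max\Big(H_k+\varepsilon a_n,\
\max_{i\le k:\ \ell_i>\varepsilon a_n}(\ell_i+S_k-S_i)\Big).
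\]
The first entry is controlled by (b), since $\bar W\ge\bar Z$. For the second,
note that $\limsup_n\PP(\max_{i\le n}\ell_i>Ka_n)\le dK^{-\alpha}$. Call
$i\le n$ \emph{bad} if $\varepsilon a_n<\ell_i\le Ka_n$ and either $i\in\cR_Z$
or the copy of $\bar Z$ started at time $i$ from $\eta_i$ individuals realizes
the event in (\ref{Big}). We have $\PP(\ell>\varepsilon a_n)=O(1/n)$, and
$\EE\#(\cR_Z\cap[1,n])=o(n)$ because $\EE\sigma_1=\infty$. By independence and
(c), the expected number of bad indices tends to zero. If
$\varepsilon a_n<\ell_i\le Ka_n$ and $i$ is not bad, then $i\notin\cR_W$, so
$\bar W_i\ge\eta_i$. By monotonicity,
\[
\log\bar W_k\ge\ell_i+S_k-S_i-3\varepsilon a_n,\qquad i\le k\le n.
\]
Since $K$ and $\varepsilon$ are arbitrary, (\ref{Follow}) follows.

Steps 3 and 4 and the Dynkin--Lamperti theorem give
$R_n\in\RV(-\gamma/\alpha)$.

\medskip
\emph{Step 5. The case $d\ge\chi(0+)$.} Let $0<\gamma'<\alpha(1-\rho)$, so
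that $\chi(\gamma')<d$. A quantile coupling gives $\eta'\le\eta$ with
$n\PP(\log^+\eta'>a_n)\to\chi(\gamma')$. By Lemma \ref{Lwald} and the case
already proved, for $\lambda>1$,
\[
\frac{\Phi(\lambda n)}{\Phi(n)}\ge\frac{\Phi'(\lambda n)}{\Phi'(n)}
\to\lambda^{1-\gamma'/\alpha}.
\]
On the other hand, $(1-e^{-1/n})\Phi(n)=1-\EE e^{-\zeta/n}$ is nonincreasing,
so $\limsup\Phi(\lambda n)/\Phi(n)\le\lambda$. Letting $\gamma'\to0$ gives
$\Phi\in\RV(1)$. By Karamata's theorem, $R_n$ is slowly varying.
\hfill$\square$

\end{document}
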